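\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\II}{\overline{\mathrm{II}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\scalar}[1]{\langle #1\rangle}
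\newenvironment{informal}{\begin{quote}\em}{\end{quote}}

\title{Stable bubble clusters (with a loaded self-stress)\\ violate the trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milman and Neeman attached to a stable, reflection-symmetric spherical Voronoi cluster in $\S^n$ an operator $\F$, which records how the volumes respond to a change of the pressures. They conjectured a trace identity for $\F$ and, more strongly, that $\F$ equals its limit $\F_0$ along M\"obius perturbations of the cluster. We determine exactly when these statements hold. One always has $\F\geq\F_0$, and the image of $\F-\F_0$ is explicitly described by the self-stresses of the framework formed by the quasi-centers. In particular, for every $n\geq3$ both statements fail for a stable $8$-cluster obeying Plateau's laws, and $\F$ is discontinuous there. The proof conjugates the index form by a potential which flattens all junctions, and then applies a Brascamp--Lieb inequality on Voronoi partitions of the Lorentz cone. This inequality needs no elliptic regularity at the junctions, and we identify its equality cases in our setting.
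\end{abstract}

\section{Introduction}

Let $\S^n\subset\R^{n+1}$ be the unit sphere, $n\geq3$. A $q$-cluster $\Omega=(\Omega_1,\ldots,\Omega_q)$ divides $\S^n$, up to a null set, into $q$ cells of finite perimeter. We write $\Sigma_{ij}$ for the interface between cells $i$ and $j$, and $A(\Omega)=\sum_{i<j}\cH^{n-1}(\Sigma_{ij})$ for the total perimeter. Throughout, $a_{ij}$ stands for $a_i-a_j$, the standard basis of $\R^q$ is $(e_i)$, and $E:=\{a\in\R^q:\sum_i a_i=0\}$.

The cluster is called \emph{spherical Voronoi} if its cells are non-empty and of the form
\[
\Omega_i=\{p\in\S^n: s_i(p)<s_j(p)\ \ \forall j\neq i\},\qquad s_i(p)=\scalar{c_i,p}+k_i,
\]
with $|c_{ij}|^2=1+k_{ij}^2$ whenever $\Sigma_{ij}\neq\emptyset$. The $c_i\in\R^{n+1}$ are the quasi-centers and $k\in E$ is the curvature vector; we normalize $\sum_ic_i=0$. The cluster is \emph{perpendicular} if all $c_i$ are orthogonal to a unit vector $N$.

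Sullivan \cite{SM} conjectured that standard bubbles minimize perimeter at prescribed volumes when $q\leq n+2$. Milman and Neeman \cite{MN2} proved that for $q\leq n+1$ every minimizer is a perpendicular spherical Voronoi cluster with connected cells, and deduced the conjecture for $q\leq\min(5,n+1)$. In \cite{MN3} they reached $q=6$ by deriving a PDE for the isoperimetric profile, as they had done in Gaussian space \cite{MN1}. One ingredient kept that argument from covering all $q\leq n+1$. It concerns a symmetric operator $\F=\F(\Omega)$ on $E$, whose definition we recall below, and it is the \emph{trace identity}
\begin{equation}\label{eq:trace}
\tr\big(\F\,(\tfrac12\Id+k\otimes k)\big)=A(\Omega).
\end{equation}
They proved (\ref{eq:trace}) with $\F$ replaced by $\F_0:=\lim_{t\to0}\F(\Omega_t)$, where $\Omega_t$ are M\"obius perturbations of $\Omega$. They conjectured (\ref{eq:trace}) and the stronger statement $\F=\F_0$, and pointed out that both would follow if $\F$ depended continuously on $\Omega$.

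Sullivan's conjecture has since been proved by other means: by Wang \cite{W1,W2}, and in the critical case $q=n+2$ also in \cite{Crit1,Crit2}. The proof in \cite{W2} goes through a moment inequality and a comparison along the M\"obius orbit. As far as we know, the conjectures on $\F$ have remained undecided outside the case of global minimizers.

In a different direction, Milman and Xu \cite{MX} proved that M\"obius-flat spherical Voronoi partitions are stable. Their idea is to conjugate the index form by a positive potential which conformally flattens the junctions. Stability then becomes a Brascamp--Lieb inequality on the partition. They do not consider $\F$, and on M\"obius-flat clusters $\F=\F_0$ is already known from \cite{MN3}. We apply their idea to the clusters on which the two operators might differ.

\subsection{Informal presentation of main results}

Our first result answers the questions above in the negative:
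\begin{informal}
For every $n\geq3$ there is a stable, perpendicular spherical Voronoi $8$-cluster in $\S^n$, with connected cells and only triple junctions, for which the trace identity is false and at which $\F$ is discontinuous.
\end{informal}
For $n\geq7$ this cluster lies in the range $q\leq n+1$. The failure always has the same sign:
\begin{informal}
One always has $\F\geq\F_0$, so the left-hand side of (\ref{eq:trace}) is at least $A(\Omega)$.
\end{informal}
This is the direction opposite to the one needed in the PDE argument. Finally, the obstruction is finite-dimensional. Join $c_i$ and $c_j$ by a bar whenever $\Sigma_{ij}\neq\emptyset$. As in rigidity theory \cite{CG}, a \emph{self-stress} is a collection of numbers $\omega_{ij}=\omega_{ji}$, vanishing off the bars, with $\sum_j\omega_{ij}c_{ij}=0$ for every $i$. We call $(\sum_j\omega_{ij}k_{ij})_i\in E$ its \emph{load}.
\begin{informal}
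The image of $\F-\F_0$ is the space of loads. The trace identity holds if and only if every load vanishes.
\end{informal}

We treat the conjectures on the class of stable clusters for which $\F$ is constructed in \cite{MN3}. When $q\leq n+1$ our examples are not global minimizers. By \cite{W2}, global minimizers are standard, so they carry no self-stress and satisfy (\ref{eq:trace}). What we show is that stability and the Voronoi structure do not imply the identity, and what has to be added to them.

\subsection{The conformal Jacobi operator}

Let $\Omega$ be a regular spherical Voronoi cluster (Definition \ref{def:regular}). The unit normal pointing from $\Omega_i$ to $\Omega_j$ is $\n_{ij}=c_{ij}+k_{ij}p$. Along a triple junction $\Sigma_{ijl}$, the outer conormal of $\Sigma_{ij}$ is $\nu_{ij}=(\n_{il}+\n_{jl})/\sqrt3$, and we put $\II_{ij}=(k_{il}+k_{jl})/\sqrt3$.

Let $\cS$ be the Hilbert space of \emph{scalar-fields}. These are tuples $f=(f_{ij})$ with $f_{ij}=-f_{ji}\in H^1(\Sigma_{ij})$, whose traces satisfy the Kirchhoff condition $f_{ij}+f_{jl}+f_{li}=0$ on $\Sigma_{ijl}$. The first variation of volume and the index form are
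\begin{align*}
\delta V(f)&=\Big(\sum_{j\ne i}\int_{\Sigma_{ij}}f_{ij}\Big)_i\in E,\\
Q(f)&=\sum_{i<j}\Big(\int_{\Sigma_{ij}}\big(|\nabla f_{ij}|^2-(n-1)(1+k_{ij}^2)f_{ij}^2\big)-\int_{\partial\Sigma_{ij}}\II_{ij}f_{ij}^2\Big),
\end{align*}
see \cite{MN2,MX}. The cluster is stable if $Q\geq0$ on $\ker\delta V$.

A \emph{conformal Jacobi field} for $a\in E$ is an $f^a\in\cS$ such that
\begin{equation}\label{eq:weak}
Q(f^a,g)=-(n-1)\scalar{a,\delta V(g)}\qquad\forall g\in\cS.
\end{equation}
This is the weak form of the equation
\[
L_{Jac}f_{ij}:=\Delta f_{ij}+(n-1)(1+k_{ij}^2)f_{ij}=(n-1)a_{ij}
\]
under \emph{conformal boundary conditions}: $\partial_{\nu_{ij}}f_{ij}-\II_{ij}f_{ij}$ has the same value for the three cyclically ordered pairs at a junction. If $f^a$ exists for every $a$, one sets $\F a:=\delta V(f^a)$. By (\ref{eq:weak}), $\scalar{\F a,b}=-Q(f^a,f^b)/(n-1)$, so $\F$ is symmetric and does not depend on the choice of $f^a$. For a perpendicular cluster,
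\begin{equation}\label{eq:F0}
\F_0=n\sum_{i<j}\Big(\int_{\Sigma_{ij}}\scalar{p,N}^2\Big)\,e_{ij}\otimes e_{ij}.
\end{equation}
We take (\ref{eq:F0}) as the definition, and check in Lemma \ref{lem:F0} that it is the limit mentioned above.

\subsection{A Brascamp--Lieb inequality on Voronoi partitions}

The Brascamp--Lieb inequality of \cite{MX} applies to fields obtained from solutions of an elliptic system that are regular up to the junctions. We need it for all fields, and for junctions of any order. For flat partitions we obtain such a version, with an arbitrary strictly convex potential.

\begin{thm}\label{thm:BL}
Let $\cC\subset\R^D$ be open and convex, and let $U\in C^\infty(\cC)$ satisfy $\nabla^2U>0$. Let $s_1,\ldots,s_q$ be affine functions, each of which is the unique minimum of the family somewhere in $\cC$. On the wall $\Pi_{ij}=\{s_i=s_j=\min_ls_l\}\cap\cC$ put $\mu_{ij}=|\nabla s_{ij}|^{-1}e^{-U}\cH^{D-1}$, and assume these measures are finite. Then every $g\in C^\infty(\cC;\R^q)$ with $g_{ij}\in L^2(\mu_{ij})$ satisfies
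\begin{equation}\label{eq:BL}
\min_{b\in E}\sum_{i<j}\int(g_{ij}-b_{ij})^2\,d\mu_{ij}\leq\sum_{i<j}\int(\nabla^2U)^{-1}(dg_{ij},dg_{ij})\,d\mu_{ij}.
\end{equation}
\end{thm}

We prove this by smearing the walls into a smooth matrix-valued weight. The cancellation of junction terms in \cite{MX} then turns into a perfect square. For the smeared weight, (\ref{eq:BL}) is an instance of the matrix-valued Brascamp--Lieb inequality of Cordero-Erausquin \cite{CE} (see also Raufi \cite{Raufi}). The square expresses the classical Nakano semipositivity of the tangent bundle of projective space \cite{Demailly}. We include the short argument, which follows H\"ormander's duality method in the form used in \cite{KM}.

\subsection{Comparison of $\F$ with $\F_0$}

From now on we write $\R^{n+1}=\R^d\times\R^m$ and $p=(x,y)$, and assume that
\begin{equation}\label{eq:standing}
c_1,\ldots,c_q\in\R^d\times\{0\},\qquad 1\leq d\leq n-1,
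\end{equation}
so that $m\geq2$. Let $N$ be any unit vector in $\{0\}\times\R^m$. The potentials of \cite{MX} are affine and positive on $\S^n$, and they exist only for M\"obius-flat clusters. We use $\rho=|y|$ instead. It vanishes on a set of codimension $m$, and it turns the interfaces into flat walls in hyperbolic space $\HH^d$. Applying Theorem \ref{thm:BL} on the cone over $\HH^d$ gives the following.

\begin{thm}\label{thm:Minkowski}
Let $\Omega$ be a regular spherical Voronoi cluster satisfying (\ref{eq:standing}). Then for all $f\in\cS$,
\[
\cD(f):=Q(f)+(n-1)\scalar{\F_0^{-1}\delta V(f),\delta V(f)}\geq0.
\]
If $f$ is $O(m)$-invariant and $\cD(f)=0$, then each $f_{ij}$ is an affine function of $x$.
\end{thm}

Gaining a dimensional term by adding a radial variable is a known device; see Bobkov--Ledoux \cite{BobLed}. For affinely independent quasi-centers and affine fields, a related Hessian bound is proved in \cite[Section 3]{W2}. The clusters that matter here are those with dependent quasi-centers.

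\begin{thm}\label{thm:main}
Let $\Omega$ be a regular spherical Voronoi cluster satisfying (\ref{eq:standing}). Then $\Omega$ is stable, $\F$ is well defined, and:
\begin{enumerate}[(1)]
\item $\F_0\leq\F\leq\big(1+\frac{d-1}{n(n-d)}\big)\F_0$.
\item The image of $\F-\F_0$ is the space of loads of self-stresses.
\item $\tr(\F(\frac12\Id+k\otimes k))\geq A(\Omega)$, with equality if and only if all loads vanish.
\end{enumerate}
\end{thm}

\begin{remark}
When $q\leq n+1$, the only case left out by (\ref{eq:standing}) is that of $n+1$ affinely independent quasi-centers. There are then no self-stresses, and Lemmas \ref{lem:affine} and \ref{lem:flex} give $\F=\F_0$, as was known from \cite{MN3}.
\end{remark}

\begin{thm}\label{thm:example}
For all $n\geq3$ and $q\geq8$ there is a stable, perpendicular spherical Voronoi $q$-cluster $\Omega$ in $\S^n$ with the following properties. Its only singularities are triple junctions, its cells are connected and meet the equator $N^\perp$, and $\F-\F_0$ has rank one. In particular, (\ref{eq:trace}) fails, and $\F(\Omega_t)$ does not converge to $\F(\Omega)$ although $\Omega_t\to\Omega$ smoothly.
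\end{thm}

Section \ref{sec:prelim} collects facts about affine fields and $\F_0$. Theorem \ref{thm:BL} is proved in Section \ref{sec:BL}. Section \ref{sec:conj} carries out the conjugation, and Section \ref{sec:Mink} proves Theorem \ref{thm:Minkowski}. Theorem \ref{thm:main} is deduced in Section \ref{sec:F}. In Section \ref{sec:planar} we compute $\F$ in closed form when $d=2$ and construct the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity}

A non-empty interface $\Sigma_{ij}$ lies on the round sphere $S_{ij}=\{s_{ij}=0\}\cap\S^n$. Its radius is $1/\kappa_{ij}$, where $\kappa_{ij}^2:=1+k_{ij}^2$, and its center is $-k_{ij}c_{ij}/\kappa_{ij}^2$.

\begin{definition}\label{def:regular}
A spherical Voronoi cluster is called regular in this work if the following hold.
\begin{enumerate}[(a)]
\item Every non-empty $\Sigma_{ij}$ is a Lipschitz domain in $S_{ij}$.
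\item Outside a closed set of dimension at most $n-3$, at most three of the $s_i$ are minimal at any point. Where exactly three are, the three corresponding interfaces meet along an $(n-2)$-dimensional manifold $\Sigma_{ijl}$.
\end{enumerate}
\end{definition}

Condition (b) is Plateau's law for triple junctions. Condition (a) is the one under which the spectral theory of \cite{MN3} is set up. It makes the embedding of $\cS$ into $L^2$ and the trace maps compact, so $Q$ is a compact perturbation of the squared norm of $\cS$. On $\Sigma_{ijl}$ the three unit normals sum to zero, and hence so do the three conormals.

The adjacency graph of the cells is connected. Thus $\sum_{i<j}w_{ij}e_{ij}\otimes e_{ij}$ is positive definite on $E$ whenever $w_{ij}>0$ on all edges and $w_{ij}=0$ otherwise. In particular $\F_0>0$.

\subsection{Affine scalar-fields}

Equip $\R^{n+1}\times\R$ with the Lorentz form $\scalar{(u,u_0),(v,v_0)}_1=\scalar{u,v}-u_0v_0$. Put $P=(p,1)$ and $Y_i=(c_i,-k_i)$. Then $s_i=\scalar{Y_i,P}_1$, and $\scalar{Y_{ij},Y_{ij}}_1=1$ for adjacent cells.

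\begin{lemma}\label{lem:affine}
For each adjacent pair let $W^{ij}=-W^{ji}=(u^{ij},-a^{ij})$ satisfy $\scalar{W^{ij},Y_{ij}}_1=0$. Put $f_{ij}=\scalar{W^{ij},P}_1=\scalar{u^{ij},p}+a^{ij}$. Then:
\begin{enumerate}[(1)]
\item $L_{Jac}f_{ij}=(n-1)a^{ij}$.
\item The Kirchhoff and conformal conditions both hold on a non-empty $\Sigma_{ijl}$ if and only if $W^{ij}+W^{jl}+W^{li}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The value of $f_{ij}$ at the center of $S_{ij}$ is $a^{ij}-k_{ij}^2a^{ij}/\kappa_{ij}^2=a^{ij}/\kappa_{ij}^2$. The remainder of $f_{ij}$ is a first eigenfunction of $S_{ij}$, so it is annihilated by $L_{Jac}$. This gives (1).

For (2), let $\Pi$ be the Euclidean plane spanned by $Y_{ij}$ and $Y_{jl}$. The vectors $P$ with $p\in\Sigma_{ijl}$ span $\Pi^\perp$. So the Kirchhoff condition says that the sum of the three $W$'s has no component in $\Pi^\perp$. The unit vector $\hat\nu_{ij}=(Y_{il}+Y_{jl})/\sqrt3\in\Pi$ is orthogonal to $Y_{ij}$, so the component of $W^{ij}$ in $\Pi$ is $t_{ij}\hat\nu_{ij}$, where
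\[
t_{ij}=\scalar{W^{ij},\hat\nu_{ij}}_1=\partial_{\nu_{ij}}f_{ij}-\II_{ij}f_{ij}.
\]
Up to scale, the only linear relation among the three $\hat\nu$'s is that their sum is zero. Hence the components in $\Pi$ sum to zero exactly when $t_{ij}=t_{jl}=t_{li}$.
\end{proof}

\begin{definition}
We call $a\in E$ flexible if there are $u_1,\ldots,u_q\in\R^{n+1}$ with $\scalar{c_{ij},u_{ij}}=k_{ij}a_{ij}$ for all adjacent $i,j$.
\end{definition}

In that case $f_{ij}=\scalar{u_{ij},p}+a_{ij}$ is a conformal Jacobi field for $a$, by Lemma \ref{lem:affine}. The self-stresses form the orthogonal complement of the image of $u\mapsto(\scalar{c_{ij},u_{ij}})$. Since $\sum_{i<j}\omega_{ij}k_{ij}a_{ij}=\sum_ia_i\sum_j\omega_{ij}k_{ij}$, we see that
\begin{equation}\label{eq:duality}
a\text{ is flexible}\iff a\text{ is orthogonal to every load}.
\end{equation}

\subsection{The operator $\F_0$}

Let $\Omega$ be perpendicular, and put $p_N=\scalar{p,N}$. On $S_{ij}$ we have
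\begin{equation}\label{eq:pN}
\Delta p_N=-(n-1)\kappa_{ij}^2p_N,\qquad|\nabla p_N|^2=1-\kappa_{ij}^2p_N^2,
\end{equation}
and on the junctions $\partial_{\nu_{ij}}p_N=\II_{ij}p_N$. Consider the M\"obius maps
\[
T_t(p)=\lambda_t\big(p-p_NN+(p_N\cosh t+\sinh t)N\big),\qquad\lambda_t=(\cosh t+p_N\sinh t)^{-1},
\]
whose conformal factor is $\lambda_t$, and set $\Omega_t=T_t\Omega$. The next lemma is due to \cite{MN3}; we repeat its proof.

\begin{lemma}\label{lem:F0}
$\F(\Omega_t)\to\F_0$ as $t\to0$ with $t\ne0$, and $\tr(\F_0(\frac12\Id+k\otimes k))=A(\Omega)$.
\end{lemma}
\begin{proof}
The parameters of $\Omega_t$ are $c_i-k_i\sinh t\,N$ and $k_i\cosh t$. Every $a$ is flexible for $\Omega_t$, with $u_i=-a_i\coth t\,N$. The corresponding field is $a_{ij}V_t$, where $V_t=1-\coth t\,p_N$. Since $V_t\circ T_t=-\lambda_tp_N/\sinh t$, the coefficient of $e_{ij}\otimes e_{ij}$ in $\F(\Omega_t)$ is
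\[
-\frac1{\sinh t}\int_{\Sigma_{ij}}p_N\lambda_t^n\longrightarrow n\int_{\Sigma_{ij}}p_N^2.
\]
Here we used $\lambda_t^n=1-ntp_N+O(t^2)$ and $\int_{\Sigma_{ij}}p_N=0$.

By (\ref{eq:pN}), $\Delta p_N^2=2-2n\kappa_{ij}^2p_N^2$. Integrate this over all interfaces. The conormals sum to zero, so the boundary terms cancel, and we get $n\sum_{i<j}\kappa_{ij}^2\int_{\Sigma_{ij}}p_N^2=A(\Omega)$. This is the asserted trace.
\end{proof}

\begin{lemma}\label{lem:flex}
If $a$ is flexible, then it has a conformal Jacobi field $f$ with $\delta V(f)=\F_0a$.
\end{lemma}
\begin{proof}
Projecting the $u_i$ onto $N^\perp$, we may assume that $u_i\perp N$. Let $f_{ij}=\scalar{u_{ij},p}+a_{ij}$. Then $\scalar{\nabla p_N,\nabla f_{ij}}=-\kappa_{ij}^2p_N(f_{ij}-a_{ij}/\kappa_{ij}^2)$. With (\ref{eq:pN}) and Lemma \ref{lem:affine} this gives
\[
\dv\big(p_N^2\nabla f_{ij}-f_{ij}p_N\nabla p_N\big)=-f_{ij}+na_{ij}p_N^2.
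\]
Multiply by $b_{ij}$, where $b\in E$, and integrate. The boundary integrand is $b_{ij}p_N^2(\partial_{\nu_{ij}}f_{ij}-\II_{ij}f_{ij})$. Its cyclic sum vanishes by the conformal conditions. Thus $\scalar{b,\delta V(f)}=\scalar{b,\F_0a}$.
\end{proof}

\section{Bochner identity and Brascamp--Lieb inequality}\label{sec:BL}

We work in the setting of Theorem \ref{thm:BL}. Fix $\tau>0$, and let $\pi=\pi(\xi)$ be the probability vector $\pi_i=e^{-\tau s_i}/\sum_le^{-\tau s_l}$. For $\phi\in\R^q$ write $\EE\phi=\sum_i\pi_i\phi_i$ and $\tilde\phi=\phi-\EE\phi$; products of vectors are taken coordinatewise. The formula
\[
(\phi,\phi'):=\tau\,\EE[\tilde\phi\,\tilde\phi']=\tau\sum_{i<j}\pi_i\pi_j\,\phi_{ij}\,\phi'_{ij}
\]
defines a $\xi$-dependent scalar product on $\R^q$ modulo constant vectors. Repeated Greek indices are summed from $1$ to $D$.

Put $\eta_\alpha=\partial_\alpha\log\pi\in\R^q$ and $B_\alpha\phi=\eta_\alpha\tilde\phi$. The $s_i$ are affine, so for fixed $\phi,\phi'$,
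\[
\partial_\gamma\eta_\alpha=-\EE[\eta_\alpha\eta_\gamma],\qquad\partial_\gamma\tilde\phi=-\EE[\eta_\gamma\tilde\phi],\qquad\partial_\alpha(\phi,\phi')=(B_\alpha\phi,\phi').
\]
For a tuple $v=(v_\alpha)$ of $\R^q$-valued functions define $\dv_\pi v=(\partial_\alpha-\partial_\alpha U+B_\alpha)v_\alpha$. This is minus the formal adjoint of the gradient with respect to $\int(\cdot,\cdot)\,e^{-U}d\xi$.

\begin{lemma}\label{lem:Bochner}
Let $K\Subset\cC$ be a smooth convex domain, and let $u\in C^\infty(\overline K;\R^q)$ have vanishing normal derivative on $\partial K$. Then
\[
\int_K(\dv_\pi\nabla u,\dv_\pi\nabla u)\,e^{-U}\geq\int_K\partial^2_{\alpha\gamma}U\,(\partial_\alpha u,\partial_\gamma u)\,e^{-U}.
\]
\end{lemma}
\begin{proof}
Let $v=\nabla u$. We have $\partial_\gamma\dv_\pi v=\dv_\pi\partial_\gamma v+(\partial_\gamma B_\alpha-\partial^2_{\alpha\gamma}U)v_\alpha$. Integrating by parts twice,
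\begin{align*}
\int_K(\dv_\pi v,\dv_\pi v)e^{-U}={}&\int_K\Big((\partial_\gamma v_\alpha,\partial_\alpha v_\gamma)+\partial^2_{\alpha\gamma}U(v_\alpha,v_\gamma)-((\partial_\gamma B_\alpha)v_\alpha,v_\gamma)\Big)e^{-U}\\
&+\int_{\partial K}\mathrm{II}^{\partial K}_{\alpha\gamma}(v_\alpha,v_\gamma)e^{-U}.
\end{align*}
The form of the boundary term comes from differentiating the Neumann condition tangentially. It is non-negative because $K$ is convex. The first interior term is non-negative because $\partial_\gamma v_\alpha$ is symmetric in $\alpha,\gamma$. For the third, put $T_{ij}=\eta_{\alpha,i}\tilde v_{\alpha,j}$. Then
\begin{align*}
-((\partial_\gamma B_\alpha)v_\alpha,v_\gamma)&=\tau\big(\EE[\eta_\alpha\eta_\gamma]\,\EE[\tilde v_\alpha\tilde v_\gamma]+\EE[\eta_\gamma\tilde v_\alpha]\,\EE[\eta_\alpha\tilde v_\gamma]\big)\\
&=\frac\tau2\sum_{i,j}\pi_i\pi_j(T_{ij}+T_{ji})^2\geq0.\qedhere
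\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BL}]
Let $K\Subset\cC$ be smooth and strictly convex, and large enough to meet every cell. Let $b\in E$ minimize $\int_K(g-b,g-b)e^{-U}$. Then $g-b$ is orthogonal to all constant functions. By the Lax--Milgram theorem, the Neumann problem $\dv_\pi\nabla u=g-b$ has a solution. The principal part of this system is the scalar Laplacian, so $u$ is smooth on $\overline K$. Now
\[
\int_K(g-b,g-b)e^{-U}=-\int_K(\partial_\alpha g,\partial_\alpha u)e^{-U}.
\]
The Cauchy--Schwarz inequality with respect to $\nabla^2U$ and Lemma \ref{lem:Bochner} yield
\begin{equation}\label{eq:smoothBL}
\int_K(g-b,g-b)e^{-U}\leq\int_K\big((\nabla^2U)^{-1}\big)_{\alpha\gamma}(\partial_\alpha g,\partial_\gamma g)e^{-U}.
\end{equation}

We claim that $\tau\pi_i\pi_je^{-U}d\xi\to\mu_{ij}$ as $\tau\to\infty$, when tested on functions in $C(\overline K)$. Use $t=\tau s_{ij}$ as a coordinate transversal to the hyperplane $\{s_{ij}=0\}$. Then
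\[
\pi_i\pi_j=\frac{(\pi_i+\pi_j)^2}{4\cosh^2(t/2)},\qquad\int_\R\frac{dt}{4\cosh^2(t/2)}=1.
\]
No third function $s_l$ agrees with $s_i$ on the whole hyperplane. Otherwise one of $s_i,s_j,s_l$ would be a convex combination of the other two, and would never be the unique minimum. So for fixed $t$ and almost every point of the hyperplane, $\pi_i+\pi_j$ tends to the indicator of $\Pi_{ij}$. The claim follows by dominated convergence.

The left-hand side of (\ref{eq:smoothBL}) is the minimum of a quadratic polynomial in $b$. Its coefficients converge as $\tau\to\infty$, and its limiting quadratic part is positive definite on $E$. So the minima converge, and (\ref{eq:BL}) holds on $K$. Letting $K$ increase to $\cC$ and arguing in the same way completes the proof.
\end{proof}

\section{Conjugation by a flattening potential}\label{sec:conj}

Let $\Omega$ be regular and satisfy (\ref{eq:standing}). Off the axis $\{\rho=0\}$, use the coordinates
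\[
X=(x,1)/\rho\in\HH^d\subset\R^{d,1},\qquad\theta=y/\rho\in\S^{m-1},
\]
and put $z=1/\rho$, the time coordinate of $X$. The round metric equals $\rho^2(g_{\HH^d}+g_{\S^{m-1}})$. We regard $Y_i$ as a vector in $\R^{d,1}$, so that $s_i=\rho\scalar{Y_i,X}_1$. Thus the cells correspond to convex polyhedra in $\HH^d$. The interface $\Sigma_{ij}$ corresponds to $\Gamma_{ij}\times\S^{m-1}$, where $\Gamma_{ij}$ is a convex subset of the totally geodesic hyperplane with unit normal $Y_{ij}$. Set $\sigma=\cH^{m-1}(\S^{m-1})$.

\subsection{The index form}

\begin{lemma}\label{lem:conj}
If $f=\rho w\in\cS$ vanishes near the axis, then
\[
Q(f)=\sum_{i<j}\int_{\Gamma_{ij}\times\S^{m-1}}\big(|\nabla w_{ij}|^2+|\nabla_\theta w_{ij}|^2-(m-1)w_{ij}^2\big)z^{-(n-1)},
\]
where gradients and measure refer to the product metric.
\end{lemma}
\begin{proof}
The derivative of $\rho$ along $\n_{ij}=c_{ij}+k_{ij}p$ is $k_{ij}\rho$. Hence $\partial_{\nu_{ij}}\rho=\II_{ij}\rho$, so $\rho$ is a flattening potential in the sense of \cite{MX}. On $S_{ij}$, summing (\ref{eq:pN}) over a basis of $\R^m$ gives $\Delta\rho^2=2m-2n\kappa_{ij}^2\rho^2$. Moreover $|\nabla\rho|^2=1-\kappa_{ij}^2\rho^2$. Therefore $L_{Jac}\rho=(m-1)/\rho$.

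Apply the divergence theorem to $f_{ij}^2\nabla\rho/\rho$ on each interface. The boundary term cancels the one in $Q$, leaving
\begin{equation}\label{eq:conj}
Q(f)=\sum_{i<j}\int_{\Sigma_{ij}}\big(\rho^2|\nabla w_{ij}|^2-(m-1)w_{ij}^2\big)
\end{equation}
in the round metric. Passing to the product metric gives the assertion.
\end{proof}

For $l=0,1,2$ define $\mathbf L_l=\sum_{i<j}(\int_{\Sigma_{ij}}\rho^l)\,e_{ij}\otimes e_{ij}>0$. By symmetry,
\begin{equation}\label{eq:F0L2}
\F_0=\frac nm\mathbf L_2=\frac{n\sigma}m\sum_{i<j}\Big(\int_{\Gamma_{ij}}z^{-n-1}\Big)e_{ij}\otimes e_{ij}.
\end{equation}

\subsection{Approximation of scalar-fields}

We use the following standard consequence of Hardy's inequality with logarithmic weight. Let $\Lambda$ be a submanifold of codimension at least $2$, and let $\delta$ be a Lipschitz function with $\delta\geq c\operatorname{dist}(\cdot,\Lambda)$. Let $\chi_T$ be the cutoff functions which vanish near $0$, equal $1$ on $[1/T,\infty)$, and satisfy $|\chi_T'(\delta)|\leq C/(\delta|\log\delta|)$. Then $\chi_T(\delta)\phi\to\phi$ in $H^1$ as $T\to\infty$, for every compactly supported $\phi\in H^1$.

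The axis meets $S_{ij}$ in codimension $m\geq2$, and $H^1$ functions extend from $\Sigma_{ij}$ to $S_{ij}$. Taking $\delta=\rho$, we see that fields vanishing near the axis are dense in $\cS$. Applying (\ref{eq:conj}) to $b_{ij}\rho\chi_T(\rho)$ and passing to the limit, we also get
\begin{equation}\label{eq:brho}
Q(b\rho)=-(m-1)\scalar{\mathbf L_0b,b},\qquad\delta V(b\rho)=\mathbf L_1b\qquad\forall b\in E.
\end{equation}

\begin{lemma}\label{lem:density}
Let $f\in\cS$ be $O(m)$-invariant. There are $h^\iota\in C_c^\infty(\HH^d;\R^q)$, $\iota=1,2,\ldots$, such that $\rho h^\iota_{ij}\to f_{ij}$ in $H^1(\Sigma_{ij})$ and
\[
\int_{\Gamma_{ij}}(\partial_{Y_{ij}}h^\iota_{ij})^2z^{-(n-1)}\to0
\]
for all adjacent $i,j$.
\end{lemma}
\begin{proof}
We may assume that $w=f/\rho$ has compact support in $\HH^d$. We work in the coordinate $x$, in which all walls are affine. By regularity, the points at which four or more $s_i$ are minimal lie in finitely many affine subspaces of codimension at least $3$. Each of these meets the hyperplane of a wall in codimension at least $2$, or not at all. Cutting off near them, with the same cutoff on all walls, preserves the Kirchhoff condition. Using a partition of unity, we may thus assume that $w$ is supported near a point of one of two kinds.

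At an interior point of $\Gamma_{ij}$, mollify $w_{ij}$ and extend it to a function $h_i$ supported near that point. Set the other components of $h$ to zero.

At a point where exactly three cells meet, the three $c$'s are affinely independent, since no cell is empty. So the walls form three half-spaces $\{(t,x'):t\geq0\}$. Write the triple $(w_{ij},w_{jl},w_{li})$ as a triple with zero sum plus $(S,S,S)$. By the Kirchhoff condition $S$ has zero trace, so it can be approximated by smooth functions vanishing near $t=0$. The first triple can be approximated by smooth triples with zero sum that do not depend on $t$ near $t=0$. Near the junction the result has the form $\phi_i(x')-\phi_j(x')$. Subtract the field given by $h_i=\phi_i(x')$ times a cutoff in the normal plane. What remains vanishes near the junction, and is covered by the first case.

This gives $h^\iota$ with the first property. For the second, let $\zeta\in C_c^\infty(\HH^d;[0,1])$ have support meeting no wall other than $\Gamma_{ij}$. Subtract from $h_i$ the function $\zeta\scalar{Y_{ij},X}_1\,dh_{ij}(Y_{ij}^\top)$, where $Y_{ij}^\top$ is the gradient of $\scalar{Y_{ij},X}_1$. This changes no value on any wall, and multiplies the normal derivative on $\Gamma_{ij}$ by $1-\zeta$. Do this for each wall, and let $\zeta$ increase to $1$ on its relative interior.
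\end{proof}

\section{A sharp lower bound on the index form}\label{sec:Mink}

We now prove Theorem \ref{thm:Minkowski}. Let $\cC=\{\xi=rX:r>0,\ X\in\HH^d\}\subset\R^{d,1}$ be the open future cone. On it take $s_i(\xi)=\scalar{Y_i,\xi}_1$ and
\[
U(\xi)=rz-m\log r.
\]
The term $rz$ is the time coordinate of $\xi$, so it is linear, and
\[
\nabla^2U=m\,(r^{-2}dr^2+g_{\HH^d})>0.
\]
We have $d\xi=r^d\,dr\,d\mathrm{vol}_{\HH^d}$, and $\scalar{Y_{ij},X}_1$ has unit gradient on $\Gamma_{ij}$. Since $d-1+m=n$, the coarea formula gives
\[
d\mu_{ij}=r^ne^{-rz}\,dr\,d\mathrm{vol}_{\Gamma_{ij}}.
\]
These measures are finite by (\ref{eq:F0L2}).

\subsection{The inequality}

Let $h\in C_c^\infty(\HH^d;\R^q)$, and put $g=h(X)/r$ and $f_{ij}=\rho h_{ij}$. Then
\[
(\nabla^2U)^{-1}(dg_{ij},dg_{ij})=\frac{h_{ij}^2+|\nabla_{\HH^d}h_{ij}|^2}{mr^2}.
\]
Let $\Delta(b)$ be the sum on the left of (\ref{eq:BL}), before minimizing, less the right-hand side. Integrating in $r$ and dividing by $(n-2)!$, we find that $\Delta(b)/(n-2)!$ equals
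\[
\sum_{i<j}\int_{\Gamma_{ij}}\Big(\frac{(m-1)h_{ij}^2-|\nabla_{\HH^d}h_{ij}|^2}{m\,z^{n-1}}-\frac{2(n-1)b_{ij}h_{ij}}{z^n}+\frac{n(n-1)b_{ij}^2}{z^{n+1}}\Big).
\]
Use Lemma \ref{lem:conj} and (\ref{eq:F0L2}), and complete the square in $b$. With $b^*=\frac1m\F_0^{-1}\delta V(f)$,
\begin{equation}\label{eq:Delta}
\begin{split}
\frac{\sigma\,\Delta(b)}{(n-2)!}={}&m(n-1)\scalar{\F_0(b-b^*),b-b^*}-\frac{\cD(f)}m\\
&-\frac\sigma m\sum_{i<j}\int_{\Gamma_{ij}}(\partial_{Y_{ij}}h_{ij})^2z^{-(n-1)}.
\end{split}
\end{equation}
Theorem \ref{thm:BL} says that $\min_b\Delta(b)\leq0$. By Lemma \ref{lem:density} and the continuity of $\cD$ on $\cS$, it follows that $\cD(f)\geq0$ for all invariant $f$.

A general field is the sum of its $O(m)$-average and a field $f^\perp$ with zero average on each orbit. The two are $Q$-orthogonal, and $\delta V(f^\perp)=0$. The spectral gap of $\S^{m-1}$ is $m-1$, so Lemma \ref{lem:conj} and density give $Q(f^\perp)\geq0$. Hence $\cD\geq0$ on $\cS$.

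\subsection{The case of equality}

Let $f=\rho w$ be invariant, with $\cD(f)=0$. Then $f$ lies in the kernel of the non-negative form $\cD$. So it satisfies (\ref{eq:weak}) with $a=\F_0^{-1}\delta V(f)$, and it is smooth in the interior of each interface. We exploit the fact that Theorem \ref{thm:BL} remains true when $U$ is perturbed.

Fix an adjacent pair $i,j$, and let $\cW$ be the cone over the relative interior of $\Gamma_{ij}$. On $\cW$ put $G=w_{ij}/r-b^*_{ij}$, and define a vector field $Z$ tangent to $\cW$ by $\nabla^2U(Z,\cdot)=dG$. The direction $Y_{ij}$ is $\nabla^2U$-orthogonal to $\cW$. So if $dG$ is extended by zero in that direction, $Z$ is also $(\nabla^2U)^{-1}dG$ in the ambient space.

Let $\psi,\phi\in C_c^\infty(\cC)$ have supports meeting no other wall, and let $|\eps|$ be small. Apply Theorem \ref{thm:BL} to the potential $U+\eps\psi$ and the function $h^\iota/r+\eps\phi e_i$, with $h^\iota$ from Lemma \ref{lem:density}. The perturbation changes $\Delta(b)$ by an integral over a compact subset of $\cW$. On that subset, $h^\iota_{ij}/r$ and its full differential converge in $L^2$. Letting $\iota\to\infty$ in (\ref{eq:Delta}), we obtain
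\[
\min_b\Big(C\scalar{\F_0(b-b^*),b-b^*}+\eps R(b)+O(\eps^2)(1+|b|^2)\Big)\leq0.
\]
Here $C>0$, and $R$ is a quadratic polynomial with
\[
R(b^*)=\int_\cW\Big(2G\phi-2\,d\phi(Z)-\psi G^2+\psi\,dG(Z)+\nabla^2\psi(Z,Z)\Big)d\mu_{ij}.
\]
The minimum equals $\eps R(b^*)+O(\eps^2)$, and $\eps$ may have either sign. Hence $R(b^*)=0$.

Use linear coordinates on $\cW$, and write $\dv_UZ=\dv Z-dU(Z)$. Since $\phi$ and $\psi$ are arbitrary, we get two pointwise equations:
\begin{equation}\label{eq:two}
\dv_UZ=-G,\qquad e^U\partial_\alpha\partial_\gamma\big(Z^\alpha Z^\gamma e^{-U}\big)=G^2-dG(Z).
\end{equation}
For any smooth vector field, the left-hand side of the second equation is
\[
\tr\big((DZ)^2\big)+\nabla^2U(Z,Z)+2\,d(\dv_UZ)(Z)+(\dv_UZ)^2.
\]
By the first equation and $\nabla^2U(Z,Z)=dG(Z)$, this equals $\tr((DZ)^2)-dG(Z)+G^2$. So $\tr((DZ)^2)=0$.

Differentiating the definition of $Z$ shows that $\nabla^2U\circ DZ=\nabla^2G-\nabla^3U(Z)$ is symmetric. Thus $DZ$ is self-adjoint for the scalar product $\nabla^2U$, and therefore $DZ=0$. As $\cW$ is convex, $Z$ is constant on it, and $G-dU(Z)$ is constant as well. But $dU(Z)$ is a constant plus $m\scalar{Z,X}_1/r$. Comparing powers of $r$ gives $w_{ij}=m\scalar{Z,X}_1$. That is,
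\begin{equation}\label{eq:linear}
f_{ij}=\scalar{W^{ij},(x,1)}_1,\qquad W^{ij}=mZ,\qquad\scalar{W^{ij},Y_{ij}}_1=0.
\end{equation}
This completes the proof of Theorem \ref{thm:Minkowski}.\qed

\section{The operator $\F$ and self-stresses}\label{sec:F}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Stability is immediate from Theorem \ref{thm:Minkowski}.

\emph{Existence of $\F$.} By the Fredholm alternative, (\ref{eq:weak}) is solvable for all $a$ provided that $\delta V$ vanishes on the kernel of $Q$. Let $g$ be in that kernel, and choose $b\in E$ with $\mathbf L_1b=\delta V(g)$. Stability and (\ref{eq:brho}) give
\[
0\leq Q(g-b\rho)=-(m-1)\scalar{\mathbf L_0b,b}.
\]
So $b=0$, as required. Averaging over $O(m)$, we may take $f^a$ to be invariant.

\emph{Assertion (1).} For all $g\in\cS$,
\[
\cD(f^a,g)=(n-1)\scalar{\F_0^{-1}\F a-a,\delta V(g)}.
\]
If $\F a=0$, then $\cD(f^a)=0$, so $\cD(f^a,\cdot)=0$. Since $\delta V$ is onto $E$, this forces $a=0$. Thus $\F$ is invertible.

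Given $b\in E$, let $a=\F^{-1}\mathbf L_1b$. Then $\delta V(b\rho-f^a)=0$, so $Q(f^a,b\rho-f^a)=0$, and stability gives $Q(f^a)\leq Q(b\rho)$. By (\ref{eq:brho}) this reads
\[
(n-1)\,\mathbf L_1\F^{-1}\mathbf L_1\geq(m-1)\,\mathbf L_0.
\]
Hence $0<\F\leq\frac{n-1}{m-1}\mathbf L_1\mathbf L_0^{-1}\mathbf L_1$. The inequality $2\scalar{\mathbf L_1a,b}\leq\scalar{\mathbf L_0b,b}+\scalar{\mathbf L_2a,a}$ shows that $\mathbf L_1\mathbf L_0^{-1}\mathbf L_1\leq\mathbf L_2$. By (\ref{eq:F0L2}),
\[
\F\leq\frac{(n-1)m}{n(m-1)}\F_0=\Big(1+\frac{d-1}{n(n-d)}\Big)\F_0.
\]
For the lower bound, $\cD(f^a)\geq0$ for all $a$ means that $\F\F_0^{-1}\F\geq\F$. So $\F_0^{-1}\geq\F^{-1}>0$, which gives $\F\geq\F_0$.

\emph{Assertion (2).} By (\ref{eq:duality}) and symmetry, it suffices to show that $\F a=\F_0a$ if and only if $a$ is flexible. One direction is Lemma \ref{lem:flex}.

Suppose that $\F a=\F_0a$. Then $\cD(f^a)=0$, so $f^a$ has the form (\ref{eq:linear}). It is smooth up to the junctions, so it satisfies the conformal conditions classically. By Lemma \ref{lem:affine}, the time coordinate of $W^{ij}$ is $-a_{ij}$, and $W^{ij}+W^{jl}+W^{li}=0$ at every triple junction.

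Remove from $\HH^d$ the faces of codimension at least $3$; what remains is simply connected. To a generic loop in it assign the sum of the $W^{ij}$ over its successive wall crossings. This sum does not change when the loop is moved across a triple junction, so it is zero. Therefore $W^{ij}=W_i-W_j$ for suitable vectors $W_i=(u_i,-a_i)$. The relation $\scalar{W^{ij},Y_{ij}}_1=0$ now says that $a$ is flexible.

\emph{Assertion (3).} By Lemma \ref{lem:F0},
\[
\tr\big(\F(\tfrac12\Id+k\otimes k)\big)-A(\Omega)=\tr\big((\F-\F_0)(\tfrac12\Id+k\otimes k)\big).
\]
The first factor on the right is positive semidefinite and the second is positive definite. So the trace is non-negative, and it vanishes only if $\F=\F_0$. Now apply (2).
\end{proof}

\section{Clusters with planar quasi-centers}\label{sec:planar}

\subsection{An explicit formula}

Let $d=2$, so that $m=n-1$. The walls form a trivalent geodesic graph in $\HH^2$. Call a cell \emph{inner} if its polygon is bounded. For each edge $\Gamma_{ij}$ of an inner cell, with arclength $s$, put
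\[
\alpha_{ij}=\int_{\Gamma_{ij}}z^{-2}\,ds,\qquad\beta_{ij}=\int_{\Gamma_{ij}}z^{n-3}\,ds.
\]
Given $a\in E$, let $b\in\R^q$ be the vector which vanishes on the cells that are not inner and solves
\begin{equation}\label{eq:Dirichlet}
\sum_j(\alpha_{ij}a_{ij}+\beta_{ij}b_{ij})=0\qquad\text{for every inner cell }i.
\end{equation}
This is a discrete Dirichlet problem, so it has a unique solution. The next proposition does not use Theorem \ref{thm:Minkowski}, and so gives an independent check of Theorem \ref{thm:main} when $d=2$.

\begin{prop}\label{prop:planar}
With the above notation,
\[
\scalar{(\F-\F_0)a,a}=\frac{\sigma}{(n-1)(n-2)}\sum_{i<j}\beta_{ij}b_{ij}^2.
\]
In particular, the rank of $\F-\F_0$ is the number of inner cells.
\end{prop}
\begin{proof}
Orient $\Gamma_{ij}$ so that cell $i$ lies on its left. Along each edge $z''=z$. By Lemma \ref{lem:conj}, an invariant field $f=\rho w$ satisfies $L_{Jac}f_{ij}=(n-1)a_{ij}$ if and only if
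\begin{equation}\label{eq:ODE}
w''-(n-1)\frac{z'}zw'+(n-2)w=(n-1)\frac{a_{ij}}z.
\end{equation}
The conformal conditions say that the three values of $w'$ agree at each vertex.

By (\ref{eq:Dirichlet}), the $1$-form $(a_{ij}z^{-2}+b_{ij}z^{n-3})\,ds$ integrates to zero around each inner cell. So it equals $d\vartheta$ for a continuous function $\vartheta$ on the graph. On unbounded edges $b_{ij}=0$, and hence $\vartheta$ is bounded. Define
\[
w_{ij}=z'\vartheta+\frac{a_{ij}}z-\frac{b_{ij}}{n-2}z^{n-2}.
\]
Then $w_{ij}'=z\vartheta$, which gives the conformal conditions, and (\ref{eq:ODE}) follows by substitution. The Kirchhoff condition holds because the three values of $z'$ at a vertex sum to zero. On an unbounded edge $w''=w$, so $\rho w$ is affine there. Thus $\rho w$ is a conformal Jacobi field for $a$.

Integrate the term containing $\vartheta$ by parts. The vertex contributions cancel since $a_{ij}+a_{jl}+a_{li}=0$, and we get
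\begin{align*}
\frac1\sigma\scalar{\F a,a}&=\sum_{i<j}\int_{\Gamma_{ij}}a_{ij}w_{ij}z^{-n}\\
&=\frac n{n-1}\sum_{i<j}a_{ij}^2\int_{\Gamma_{ij}}z^{-n-1}-\frac1{(n-1)(n-2)}\sum_{i<j}\alpha_{ij}a_{ij}b_{ij}.
\end{align*}
The first term is $\scalar{\F_0a,a}/\sigma$. Multiplying (\ref{eq:Dirichlet}) by $b_i$ and summing gives $\sum\alpha_{ij}a_{ij}b_{ij}=-\sum\beta_{ij}b_{ij}^2$, which proves the formula. Finally, $a\mapsto b$ maps onto the vectors supported on inner cells, by the solvability of the Dirichlet problem with weights $\alpha_{ij}$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\ell=q-1\geq7$, and label the cells $0,1,\ldots,\ell$. Put
\[
R=\frac1{2\sin(\pi/\ell)}>1,\qquad\kappa=\sqrt{R^2-1},\qquad v_j=\Big(\cos\frac{2\pi j}\ell,\sin\frac{2\pi j}\ell\Big).
\]
Take $s_0=0$ and $s_j=\kappa-R\scalar{v_j,x}$ for $1\leq j\leq\ell$. (Subtracting a common constant restores the normalization $k\in E$.)

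In the $x$-plane, cell $0$ is a regular $\ell$-gon. Its vertices satisfy
\[
|x|^2=\frac{\kappa^2}{R^2\cos^2(\pi/\ell)}=1-3\tan^2(\pi/\ell)<1,
\]
so it lies inside the open unit disc. The other cells are separated by the radial rays issuing from its vertices. The adjacent pairs are therefore $(0,j)$ and $(j,j+1)$, with outer indices taken modulo $\ell$. For these,
\[
|c_{0j}|^2=R^2=1+k_{0j}^2,\qquad|c_{j,j+1}|^2=4R^2\sin^2(\pi/\ell)=1=1+k_{j,j+1}^2.
\]
So we have defined a perpendicular spherical Voronoi cluster.

Each interface is a spherical cap or zone, and the only singularities are the $\ell$ triple junctions over the vertices. Hence the cluster is regular. Since $m\geq2$, every cell is connected and meets $N^\perp$. The cluster is stable by Theorem \ref{thm:main}.

Cell $0$ is the only inner cell. Let $\alpha,\beta$ be the common values of $\alpha_{0j},\beta_{0j}$, and let $\mathbf g=\sum_{j=1}^\ell e_{0j}$. Proposition \ref{prop:planar} gives
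\[
\F-\F_0=\frac{\sigma\alpha^2}{(n-1)(n-2)\,\ell\beta}\,\mathbf g\otimes\mathbf g\neq0.
\]
Since $|\mathbf g|^2=\ell(\ell+1)$ and $\scalar{\mathbf g,k}=-\ell\kappa$, Lemma \ref{lem:F0} yields
\[
\tr\big(\F(\tfrac12\Id+k\otimes k)\big)=A(\Omega)+\frac{\sigma\alpha^2}{(n-1)(n-2)\beta}\Big(\frac{\ell+1}2+\ell\kappa^2\Big)>A(\Omega).
\]
The same lemma shows that $\F(\Omega_t)\to\F_0\neq\F(\Omega)$.
\end{proof}

\begin{remark}
The self-stress responsible for the jump is $\omega_{j,j+1}=R^2$, $\omega_{0j}=-1$, and its load is $\kappa\mathbf g$. The formula for $\F$ also shows that it couples cells which are not adjacent, whereas $\F_0$ never does.
\end{remark}

\end{document}
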